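\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\Sec}{\mathrm{Sec}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}

\title[Topping's inequality in Cartan--Hadamard manifolds]{Topping's sharp
diameter inequality for surfaces in Cartan--Hadamard three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a closed connected surface immersed in a three-dimensional
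Cartan--Hadamard manifold satisfies $\int|H|>2\pi\diam$, where $H$ is the sum
of the principal curvatures and $\diam$ is the extrinsic diameter. In the
Euclidean space, this is Topping's conjecture, recently established by Topping
and Miura. No lower bound on the ambient curvature is needed, and the constant
is optimal in each ambient manifold. We also treat surfaces with boundary, and
we show that an almost extremal surface is Hausdorff close to a geodesic
segment.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $N$ be a three-dimensional Cartan--Hadamard manifold, that is, a complete
simply connected Riemannian $3$-manifold of nonpositive sectional curvature.
Let $M$ be a compact connected surface, possibly with boundary and possibly
nonorientable, smoothly immersed in $N$ by $\phi$. Its mean curvature $H$ is the
\emph{sum} of its principal curvatures. We compare the following two quantities.

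\begin{defn}
The extrinsic diameter and the total absolute mean curvature of $M$ are
\[
\diam(M)=\max_{x,y\in M}d\big(\phi(x),\phi(y)\big),\qquad
\cT(M)=\int_M|H|+\pi\,|\partial M|,
\]
where $d$ is the distance of $N$ and $|\partial M|$ is the length of the
boundary.
\end{defn}

The boundary term is the total mean curvature of a thin half tube along
$\partial M$; it appears in \cite{Mi1}. For closed surfaces of $\R^3$, Topping
conjectured in \cite{To1} that
\begin{equation}\label{topping}
\int_M|H|>2\pi\diam(M).
\end{equation}
Long thin capped cylinders show that the constant cannot be increased. The
conjecture was proved only recently, by Topping \cite{To3} for embedded surfaces
and by Miura \cite{Mi2} for immersed ones. Topping compares the surface with its
convex hull by means of mean-convex hulls, and then uses the fact that the total
mean curvature of a Euclidean convex body is a multiple of its mean width. A
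related comparison is obtained by J.~Li and X.~Li \cite{LL}, who work on the
sphere of normal directions.

It is a classical problem to decide which sharp Euclidean inequalities persist
under nonpositive curvature. In dimension three, Kleiner \cite{Kl} answered it
for the isoperimetric inequality, and Ghomi and Spruck \cite{GS} obtained sharp
inequalities for the total mean curvature of convex surfaces. We ask the same
question for (\ref{topping}): does it hold, with the same constant, in every
Cartan--Hadamard $3$-manifold?

Estimates with nonoptimal constants are known, even for the intrinsic diameter.
They are due to Topping \cite{To2} in the Euclidean space, and to Wu and Zheng
\cite{WZ} and Paeng \cite{Pa} in Riemannian manifolds. To our knowledge, the
optimal constant was not known in variable curvature, where neither the formula
for the mean width nor a sphere of normal directions is available. We answer the
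question affirmatively.

\begin{thm}\label{thm1}
Every compact connected surface $M$ immersed in a Cartan--Hadamard $3$-manifold
$N$ satisfies
\[
\cT(M)>2\pi\diam(M).
\]
For each $N$, the constant $2\pi$ is optimal, even among embedded spheres.
\end{thm}

\noindent{\bfseries Remark.} In particular, a compact connected minimal surface
of $N$ satisfies $\diam(M)<\frac12|\partial M|$. So a system of closed curves
whose diameter is at least half of its total length bounds no compact connected
immersed minimal surface.

\medskip
We also have a pinching result, in terms of the Hausdorff distance $d_H$.

\begin{thm}\label{thm2}
For every closed ball $\cB_0$ of $N$ and every $\varepsilon>0$, there exists
$C_\varepsilon>0$, depending only on $\varepsilon$ and on the metric near
$\cB_0$, with the following property. If $\phi(M)\subset\cB_0$ and
\[
\cT(M)<2\pi\diam(M)+C_\varepsilon,
\]
then $d_H(\phi(M),\sigma)<\varepsilon$ for some geodesic segment $\sigma$.
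\end{thm}

Here and below, a point counts as a segment. Both theorems follow from two
inequalities for convex sets. For a compact convex set $K\subset N$, let
$\cM(K)$ be the limit, as $t\to0$, of the total mean curvature of the outer
parallel surface at distance $t$. Let $\rho(x)$ be the smallest eigenvalue of
the Ricci tensor of $N$ at $x$. In dimension three,
\begin{equation}\label{rho}
\tfrac12\Scal\leq\rho\leq0 .
\end{equation}

\begin{thm}\label{thm3}
\begin{enumerate}[i)]
\item If $K$ is the closed convex hull of $\phi(M)$, then
\[
\cM(K)+\int_K\rho\leq\cT(M).
\]
\item If $K$ is the closed convex hull of a compact connected smooth domain
$\Omega$, and $H^+$ is the positive part of the mean curvature for the outer
normal, then
\[
\cM(K)+\int_{K\setminus\Omega}\rho\leq\int_{\partial\Omega}H^+ .
\]
\end{enumerate}
\end{thm}

\begin{thm}\label{thm4}
Every nonempty compact convex set $K\subset N$ satisfies
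\[
\cW(K):=\cM(K)+\frac12\int_K\Scal\geq2\pi\diam(K),
\]
with equality if and only if $K$ is a geodesic segment.
\end{thm}

\noindent{\bfseries Remark.} The curvature terms are nonpositive. The point is
that, by (\ref{rho}), the loss in Theorem \ref{thm3} never exceeds what Theorem
\ref{thm4} can absorb. There is no room to spare. If $N=Y^2\times\R$ and
$K=D\times[0,\ell]$, where $D$ is a geodesic disc of $Y$, then
$\cW(K)=2\pi\ell+\pi|\partial D|$ by the Gauss--Bonnet formula. So the factor
$\frac12$ cannot be increased.

\medskip
\noindent{\bfseries Remark.} For a domain $\Omega$ as above, Theorems \ref{thm3}
and \ref{thm4} give
\[
\int_{\partial\Omega}H^++\frac12\int_\Omega\Scal\geq2\pi\diam(\Omega).
\]

\medskip
To prove Theorem \ref{thm3}, we build the convex hull by sweeping out geodesic
cones, and we follow the least area envelope of a tubular neighbourhood during
this process. The use of minimal surfaces to discard negative mean curvature is
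taken from \cite{To3}, and our envelopes are the minimizing hulls of Huisken and
Ilmanen \cite{HI}. To prove Theorem \ref{thm4}, we minimize among convex sets
containing two given points and apply the Gauss--Bonnet formula to a minimizer.
This follows the general strategy of Almgren \cite{Al} and Kleiner \cite{Kl} for
isoperimetric problems.

\section{Preliminaries}\label{prelim}

We fix a closed ball $\cB_0$ containing $\phi(M)$, $\Omega$ or $K$, and we denote
by $\cB$ the concentric closed ball whose radius is larger by $1$. The constants
$C$, $C_0$ and $t_0\in(0,1)$ depend only on the metric near $\cB$. The value of
$C$ may change from line to line, $t_0$ is small, and always $0<t\leq t_0$. For a
nonempty compact set $E\subset\cB_0$, we put
\[
d_E=d(\cdot,E),\qquad E_t=\{d_E\leq t\}.
\]
We write $B(x,r)$ for closed balls and $[x,y]$ for geodesic segments.

A \emph{domain} is the closure of a bounded open set with $C^{1,1}$ boundary; it
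need not be connected. On its boundary, $\nu$ is the outer unit normal,
$A=\nabla\nu$, $H=\tr A$ and $G=\det A$. We set $\cM(F)=\int_{\partial F}H$ for a
domain $F$. If $\Sec$ is the sectional curvature of the plane $\nu^\perp$, then
\begin{equation}\label{scal}
\tfrac12\Scal=\Ric(\nu,\nu)+\Sec ,
\end{equation}
which gives (\ref{rho}). We will often use that two $C^{1,1}$ surfaces have the
same second fundamental form at almost every point where they meet with the same
normal.

By the Jacobi equation, the cylinder of radius $t$ about a geodesic line has
principal curvatures $\frac1t+O(t)$ and $O(t)$ over the points of $\cB_0$. As it
is convex, its shape operator $A^c$ satisfies
\begin{equation}\label{cyl}
A^c\geq0,\qquad \det A^c\leq C_0,\qquad \tr A^c\geq\frac1{2t}.
\end{equation}

Next we recall some facts about convexity (see \cite{BH,CG,Wa}). The maps
$\exp_x^{-1}$ are $1$-Lipschitz, and the distance between two geodesics of
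constant speed is a convex function. In particular, taking the convex hull does
not change the diameter. Let $K\subset\cB_0$ be compact and convex. Then $d_K$ is
convex, the nearest point projection $\pr$ onto $K$ is $1$-Lipschitz, and $d_K$
grows at unit rate along the whole ray from $\pr(z)$ through $z\notin K$. The
relative interior of $K$ is a convex totally geodesic submanifold which is dense
in $K$. If $K$ has interior points, then $\partial K$ is locally a Lipschitz
graph. In all cases, $K_t$ is a convex domain bounded by a sphere of area at most
$|\partial\cB|$, and the Gauss--Bonnet formula reads
\begin{equation}\label{GB}
\int_{\partial K_t}(G+\Sec)=4\pi .
\end{equation}

We use the following result of Ghomi and Spruck \cite{GS}: \emph{if $F'$ and $F$
are convex domains of a Cartan--Hadamard manifold and $F'$ lies in the interior
of $F$, then $\cM(F')\leq\cM(F)$.} Hence $\cM(K)=\lim_{t\to0}\cM(K_t)$ exists
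and is nondecreasing with respect to inclusion, and $\cM(K_t)\leq\cM(\cB)\leq C$.
The expansion leading to (\ref{cyl}) gives
\begin{equation}\label{segment}
\cM([p,q])=2\pi\,d(p,q).
\end{equation}
Moreover, by the Riccati equation and (\ref{GB}), the derivative of $\cM(K_t)$
in $t$ is $\int(2G-\Ric(\nu,\nu))\leq C$. Therefore
\begin{equation}\label{parallel}
0\leq\cM(K_t)-\cM(K)\leq Ct .
\end{equation}

We need first variation formulas for $C^{1,1}$ boundaries. Let $F$ be a domain.
The flow of a smooth vector field pointing out of $F$ identifies a neighbourhood
of $\partial F$ with a product $S\times(-\eta,\eta)$, where $S$ is a closed
smooth surface. In coordinates $(y,z)$, the domain is $\{z\leq u(y)\}$.

\begin{defn}
Domains $F_j$ converge regularly to $F$ if, for large $j$, they coincide with $F$
outside this neighbourhood and are given in it by $\{z\leq u_j(y)\}$, where the
functions $u_j$ are bounded in $C^{1,1}$ and converge to $u$ in $C^1$.
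\end{defn}

In this situation, we identify $\partial F_j$ with $\partial F$ through $S$, and
we put $\psi_j=(u_j-u)\langle\partial_z,\nu\rangle$. We denote by $H_j$ the mean
curvature of $\partial F_j$, and by $A_j$ its second fundamental form, viewed as
a symmetric endomorphism by means of the metric of $\partial F$. We set
\[
G_j=\int_0^1\det\big((1-\lambda)A+\lambda A_j\big)\,d\lambda .
\]
The symbol $o(1)$ stands for a quantity tending to $0$ in $L^\infty$. For
instance, $\tr A_j=H_j+o(1)$. Also, up to a factor $1+o(1)$, the number
$|\psi_j|$ is the distance from either of two corresponding points to the other
boundary.

\begin{lem}\label{variation}
Suppose that $F_j$ converges regularly to $F$, and let $f$ be a continuous
function on $N$. Then
\begin{enumerate}[i)]
\item $\cM(F_j)-\cM(F)=\int_{\partial F}\big(2G_j-\Ric(\nu,\nu)+o(1)\big)\psi_j$,
\item $|\partial F_j|-|\partial F|
 =\int_{\partial F}\big(\frac12(H+H_j)+o(1)\big)\psi_j$,
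\item $\int_{F_j}f-\int_Ff=\int_{\partial F}\big(f+o(1)\big)\psi_j$,
\item $\int_{\partial F}(H_j-H)\psi_j\geq-o(1)\int_{\partial F}|\psi_j|$,
\item $G_j$ converges to $G$ in the weak$^*$ topology of $L^\infty(\partial F)$.
\end{enumerate}
\end{lem}

Finally, we introduce the envelopes. The number $t$ is fixed here, and $\Per$
denotes the perimeter.

\begin{defn}
An envelope of a nonempty compact set $E\subset\cB_0$ is a set of least perimeter
among all bounded sets containing $E_t$.
\end{defn}

\begin{lem}\label{envelope}
\begin{enumerate}[i)]
\item Envelopes exist. Up to a null set, each envelope $F$ of $E$ is a domain
contained in $\cB$, with $H\geq0$ almost everywhere and $H=0$ on
$\partial F\setminus E_t$.
\item If $E^j\to E$ for the Hausdorff distance and $F_j$ is an envelope of $E^j$,
then a subsequence of $(F_j)$ converges regularly to an envelope of $E$.
\item There is a largest envelope $E^*$ of $E$, and $E\subset E'$ implies
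$E^*\subset(E')^*$.
\item If $K$ is convex, then $K_t$ is its only envelope.
\end{enumerate}
\end{lem}

These two lemmas rest on standard arguments, which we give in Section
\ref{technical}.

\section{Two deformations}\label{deform}

The first deformation takes a connected set to its convex hull. The second one
shrinks a convex set while keeping two of its points.

\subsection{Sweeping out the convex hull}
We fix $t$. For a domain $F$, we set
\[
\Psi(F)=\cM(F)+\int_F(\rho-t)-8C_0\,t\,|\partial F| .
\]
By Lemma \ref{variation}, $\Psi$ is continuous under regular convergence.
Envelopes may jump when $E$ grows. We first check that the jumps have the right
sign.

\begin{lem}\label{jump}
If $F$ is an envelope of $E$, then $\Psi(E^*)\leq\Psi(F)$.
\end{lem}

\begin{proof}
Since $E_t\subset F\subset E^*$, the set $\partial E^*\cap E_t$ is contained in
$\partial F$, and the two mean curvatures agree almost everywhere on it. The
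rest of $\partial E^*$ is minimal and $H\geq0$ on $\partial F$. So
$\cM(E^*)\leq\cM(F)$. The two areas are equal, and $\rho-t<0$.
\end{proof}

The next lemma is the main step towards Theorem \ref{thm3}.

\begin{lem}\label{sweep}
Let $E\subset\cB_0$ be compact, let $\gamma:[0,1]\to E$ be a Lipschitz path, and
let $x=\gamma(0)$. Put
\[
E^s=E\cup\bigcup_{0\leq r\leq s}[x,\gamma(r)] .
\]
Then $\Psi\big((E^1)^*\big)\leq\Psi(E^*)$.
\end{lem}

\begin{proof}
We have $E^0=E$, and $d_H(E^r,E^s)\leq\mathrm{Lip}(\gamma)|r-s|$ by convexity of
the distance. Let $g(s)=\Psi((E^s)^*)$. By Lemma \ref{envelope} $ii)$ and Lemma
\ref{jump},
\begin{equation}\label{left}
g(s)\leq\liminf_{r\uparrow s}g(r)\qquad(0<s\leq1).
\end{equation}
We will show that
\begin{equation}\label{right}
\limsup_{h\downarrow0}\frac{g(s+h)-g(s)}h\leq0\qquad(0\leq s<1).
\end{equation}
This is enough. Indeed, for $\eta>0$, the set of $s$ such that
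$g(s)\leq g(0)+\eta s$ contains its supremum by (\ref{left}), and this supremum
is $1$ by (\ref{right}).

Fix $s$ and a sequence $h_j\downarrow0$. Put $F=(E^s)^*$ and
$F_j=(E^{s+h_j})^*$. Then $F_j\supset F$, and every subsequential limit of
$(F_j)$ is an envelope of $E^s$. As $F$ is the largest one, $F_j$ converges
regularly to $F$, and $\psi_j\geq0$.

Let $L=\|H\|_{L^\infty(\partial F)}$. We compute $\Psi(F_j)-\Psi(F)$ by Lemma
\ref{variation}, and we add $L$ times the inequality $iv)$ of that lemma. Since
$\rho\leq\Ric(\nu,\nu)$ and $H_j\geq0$, we get
\begin{equation}\label{master}
\Psi(F_j)-\Psi(F)\leq\int_{\partial F}\big(I_j-t+o(1)\big)\psi_j,
\end{equation}
where the functions
\[
I_j=2G_j+L(H_j-H)-4C_0\,t\,H
\]
are bounded independently of $j$.

Let $Z_j\subset\partial F$ be the set of points at which $\psi_j>0$ and the
corresponding point of $\partial F_j$ belongs to $(E^{s+h_j})_t$. On
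$\{\psi_j>0\}\setminus Z_j$, we have $H_j=0$. The determinant of a symmetric
$2\times2$ matrix is at most a quarter of the square of its trace, so
$2G_j\leq H^2+o(1)\leq LH+o(1)$ there. Thus
\begin{equation}\label{offZ}
I_j\leq o(1)\quad\text{almost everywhere on }\{\psi_j>0\}\setminus Z_j .
\end{equation}

Now take a point of $Z_j$, and let $z$ be the corresponding point of
$\partial F_j$. Its distance to $E^{s+h_j}$ is exactly $t$, so its distance to
$F$ is at most $\mathrm{Lip}(\gamma)h_j$. Hence
\begin{equation}\label{speed}
\psi_j=O(h_j)\quad\text{on }Z_j .
\end{equation}
Let $w$ be a point of $E^{s+h_j}$ nearest to $z$. Since $z\notin F$, we have
$w\notin E^s$. So $w$ is an interior point of a segment $[x,\gamma(r)]$ with
$s<r\leq s+h_j$, and $[w,z]$ is orthogonal to this segment.

Suppose first that $\gamma(s)=x$. Then $d(w,x)=O(h_j)$, and the orthogonality
gives $d(z,x)\leq t+O(h_j^2)$. Thus $\psi_j=O(h_j^2)$ on $Z_j$. By
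(\ref{master}) and (\ref{offZ}), we get $\Psi(F_j)-\Psi(F)\leq O(h_j^2)$.

Suppose now that $\gamma(s)\neq x$. Let $Z$ be the compact set of points of
$\partial F$ of the form $\exp_{w'}(t\xi)$, where $w'\in[x,\gamma(s)]$ and $\xi$
is a unit vector orthogonal to this segment. By the above description, every
neighbourhood of $Z$ contains $Z_j$ for large $j$. So the area of
$Z_j\setminus Z$ tends to $0$. By (\ref{speed}), this set contributes $o(h_j)$
to (\ref{master}).

It remains to consider $Z_j\cap Z$. Let $A^c$ be the shape operator of the
cylinder of radius $t$ about the line through $x$ and $\gamma(s)$. Since
$B(w',t)\subset F$, this cylinder meets $\partial F$ with the same normal along
$Z$. So $A=A^c$ almost everywhere on $Z$. On the other hand, near $z$, the solid
cylinder of radius $t$ about $[x,\gamma(r)]$ lies in $F_j$, and it touches
$\partial F_j$ at $z$. These cylinders converge smoothly to the previous one.
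Therefore, almost everywhere on $Z_j\cap Z$,
\[
A=A^c,\qquad A_j\leq A^c+o(1).
\]
In particular $H_j-H\leq o(1)$. Moreover, the ordered eigenvalues of
$(1-\lambda)A+\lambda A_j$ are at most those of $A^c$, up to $o(1)$, and their
sum is at least $-o(1)$. If the smaller one is positive, their product is at
most $\det A^c+o(1)$. If not, their product is at most $o(1)$. By (\ref{cyl}),
we conclude that
\[
I_j\leq2C_0-4C_0\,t\cdot\frac1{2t}+o(1)=o(1)
\quad\text{almost everywhere on }Z_j\cap Z .
\]
So, for large $j$, the integrand in (\ref{master}) is nonpositive outside
$Z_j\setminus Z$. This gives $\Psi(F_j)-\Psi(F)\leq o(h_j)$, and (\ref{right})
follows.
\end{proof}

\begin{prop}\label{hull}
Let $E\subset\cB_0$ be a compact set in which any two points are joined by a
Lipschitz path, and let $K$ be its closed convex hull. Then
$\Psi(K_t)\leq\Psi(E^*)$.
\end{prop}

\begin{proof}
Given $x,y\in E$, Lemma \ref{sweep} provides a compact set $E'$ such that
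\[
E\cup[x,y]\subset E'\subset K,\qquad\Psi((E')^*)\leq\Psi(E^*).
\]
Any two points of $E'$ are again joined by a Lipschitz path. We iterate this
construction, starting from $E^{(0)}=E$. At each stage, we choose a countable
dense subset of $E^{(k)}$. By a diagonal enumeration, we arrange that each pair
of chosen points is treated at some later stage. The closure of
$\bigcup_kE^{(k)}$ is then convex, so it equals $K$, and $E^{(k)}\to K$ for the
Hausdorff distance. By Lemma \ref{envelope} $ii)$ and $iv)$, a subsequence of
$(E^{(k)})^*$ converges regularly to $K_t$. The continuity of $\Psi$ gives the
result.
\end{proof}

\subsection{Shrinking a convex set}
We fix two points $p\neq q$ of $\cB_0$. Let $\cK$ be the family of compact convex
subsets of $\cB_0$ containing $p$ and $q$. It is compact for the Hausdorff
distance. For $K\in\cK$, we set
\[
\cW_t(K)=\cM(K_t)+\frac12\int_{K_t}\Scal .
\]
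By Lemmas \ref{variation} and \ref{envelope}, $\cW_t$ is continuous on $\cK$.

For $\delta>0$, let $K^\delta\in\cK$ be the closed convex hull of
\[
\{p,q\}\cup\{x\ |\ B(x,\delta)\subset K\}.
\]
On $\partial K_t$, we consider the function $f_\delta=d_{K^\delta}-t\geq0$, which
is the distance to $(K^\delta)_t$. The following lemma is proved in Section
\ref{technical}. It says that $\partial K_t$ moves with speed at most $1$ on most
of its area, and with speed at least $1$ on a set which carries enough
curvature.

\begin{lem}\label{rates}
For every $r>0$, there exists $a\in(0,1)$, independent of $t$, such that the
following holds whenever $K\in\cK$ contains a ball of radius $r$.
\begin{enumerate}[i)]
\item For small $\delta$, we have $f_\delta\leq d_H(K,K^\delta)\leq\delta/a$.
\item $\limsup_{\delta\to0}f_\delta/\delta\leq1$ almost everywhere on the set
$R=\{H\leq\frac1{2t}\}\subset\partial K_t$.
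\item There is a measurable set $P\subset\partial K_t$ on which
$\liminf_{\delta\to0}f_\delta/\delta\geq1$, and such that
\[
\int_{\partial K_t\setminus P}G\leq4\pi(1-a)+Ct .
\]
\end{enumerate}
\end{lem}

We deduce that $\cW_t$ can be decreased at a definite rate.

\begin{prop}\label{descent}
For every $r>0$, there exist $c_r>0$ and $t_r>0$ with the following property. If
$t<t_r$ and $K\in\cK$ contains a ball of radius $r$, then some $K'\in\cK$
satisfies
\[
\cW_t(K')<\cW_t(K)-c_r\,d_H(K,K').
\]
\end{prop}

\begin{proof}
Let $\delta_j\downarrow0$ and $f_j=f_{\delta_j}/\delta_j$, so that
$0\leq f_j\leq1/a$. The convex domains $(K^{\delta_j})_t$ converge regularly to
$K_t$. We have $G_j\geq0$ and $\psi_j=-(1+o(1))\delta_jf_j$. By Lemma
\ref{variation} and (\ref{scal}),
\begin{align*}
\frac{\cW_t(K)-\cW_t(K^{\delta_j})}{\delta_j}
&=\int_{\partial K_t}(2G_j+\Sec)f_j+o(1)\\
&\geq\int_PG_j\min(f_j,1)+\int_{\partial K_t}\Sec\,f_j+o(1).
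\end{align*}
The functions $\min(f_j,1)$ tend to $1$ in $L^1(P)$. By Lemma \ref{variation}
$v)$, the first integral tends to $\int_PG$.

The area of $\partial K_t\setminus R$ is at most $2t\,\cM(K_t)\leq Ct$. Since
$-C\leq\Sec\leq0$, Lemma \ref{rates} $ii)$ and Fatou's lemma give
\[
\liminf_j\int_{\partial K_t}\Sec\,f_j\geq\int_{\partial K_t}\Sec-\frac{Ct}a .
\]
Using (\ref{GB}) and Lemma \ref{rates} $iii)$, we obtain
\[
\liminf_j\frac{\cW_t(K)-\cW_t(K^{\delta_j})}{\delta_j}
\geq4\pi-\int_{\partial K_t\setminus P}G-\frac{Ct}a
\geq4\pi a-\frac{Ct}a .
\]
We choose $t_r$ so that the last quantity exceeds $2\pi a$ for $t<t_r$. By Lemma
\ref{rates} $i)$, we can take $c_r=2\pi a^2$ and $K'=K^{\delta_j}$ with $j$
large.
\end{proof}

\section{Proof of the Theorems}\label{proofs}

\subsection{Proof of Theorem \ref{thm3}}
Let $E$ be $\phi(M)$ or $\Omega$. Recall that $E^*$ depends on $t$. Since
$\rho\leq0$ and $E\subset E^*$, Proposition \ref{hull} gives
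\[
\cM(K_t)+\int_{K_t}\rho-Ct\leq\Psi(K_t)\leq\Psi(E^*)\leq\cM(E^*)+\int_E\rho .
\]
Letting $t\to0$, we find
\begin{equation}\label{limit}
\cM(K)+\int_{K\setminus E}\rho\leq\liminf_{t\to0}\cM(E^*).
\end{equation}
Only the contact set $\partial E^*\cap E_t$ contributes to $\cM(E^*)$, and
$d_E=t$ on this set.

If $E=\Omega$ and $t$ is small, the contact set lies in the smooth surface
$\partial\Omega_t$, with the same normal. So
$\cM(E^*)\leq\int_{\partial\Omega_t}H^+$, and $ii)$ follows.

If $E=\phi(M)$, let $\widehat M$ be the unit normal bundle of $M$. Let $\Gamma$
be the set of unit vectors along $\partial M$ which are orthogonal to
$\partial M$ and have nonnegative scalar product with the outer conormal. For
small $t$, the map $\xi\mapsto\exp(t\xi)$ is an immersion of $\widehat M$ and of
$\Gamma$, with unit normal $\frac{d}{dt}\exp(t\xi)$. Let $H_t$ and $dA_t$ be its
mean curvature and its area element. Every contact point is an image point at
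which this normal agrees with that of $\partial E^*$. Cutting $\widehat M$ and
$\Gamma$ into finitely many embedded pieces, we obtain
\[
\cM(E^*)\leq\int_{\widehat M}H_t^+\,dA_t+\int_\Gamma H_t^+\,dA_t .
\]
The two sheets of $\widehat M$ have opposite mean curvatures at $t=0$, so the
first integral tends to $\int_M|H|$. The image of $\Gamma$ is a half tube, on
which $H_t=\frac1t+O(1)$, and whose area is $\pi t|\partial M|+O(t^2)$. So the
second integral tends to $\pi|\partial M|$. Since $\phi(M)$ has zero volume,
(\ref{limit}) gives $i)$. \qed

\subsection{Proof of Theorem \ref{thm4}}
Segments give equality by (\ref{segment}). Let $K$ be any other nonempty compact
convex set. We choose $p,q\in K$ with $d(p,q)=\diam(K)=\ell$, and we must prove
that $\cW(K)>2\pi\ell$.

We start with an observation on compact convex sets $L$ and $L'$:
\begin{equation}\label{balls}
B(o,2r)\subset L\ \text{ and }\ d_H(L,L')\leq r
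\quad\Longrightarrow\quad B(o,r)\subset L'.
\end{equation}
Indeed, if $y\in B(o,r)\setminus L'$, we move from $y$ a distance $r$ along the
normal ray of $L'$. We reach a point of $L$ at distance more than $r$ from $L'$.

Suppose first that $K$ has empty interior. Then its relative interior is a convex
totally geodesic surface, and $\cW(K)=\cM(K)$. For a solid geodesic triangle
$\Delta$ in this surface, $\partial\Delta_t$ consists of two faces on which
$H=O(t)$, three half cylinders, and three pieces of spheres of radius $t$. So
$\cM(\Delta)=\pi|\partial\Delta|$. We fix one vertex $y\notin[p,q]$ and let the
other two tend to $p$ and $q$. The monotonicity of $\cM$ gives
\[
\cM(K)\geq\pi\big(\ell+d(p,y)+d(y,q)\big)>2\pi\ell .
\]

To treat the other case, we let $m_t$ be the minimum of $\cW_t$ on $\cK$, and we
claim that
\begin{equation}\label{minimum}
\liminf_{t\to0}m_t\geq2\pi\ell .
\end{equation}
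Take $t_j\to0$ and corresponding minimizers $L^j$. After extraction, $L^j$
converges to some $L\in\cK$. If $L$ contained a ball of radius $2r$, then by
(\ref{balls}), $L^j$ would contain a ball of radius $r$ for large $j$. This
contradicts Proposition \ref{descent}. So $L$ has empty interior, hence zero
volume, and the volume of $(L^j)_{t_j}$ tends to $0$. Since
$\cM((L^j)_{t_j})\geq\cM([p,q])=2\pi\ell$, the claim follows.

Now suppose that $K$ contains a ball of radius $2r$. For $t<t_r$, let $L$
minimize $\cW_t+c_r\,d_H(\cdot,K)$ on $\cK$. By Proposition \ref{descent} and the
triangle inequality, $L$ contains no ball of radius $r$. So $d_H(L,K)>r$ by
(\ref{balls}), and
\[
\cW_t(K)\geq\cW_t(L)+c_r\,d_H(L,K)\geq m_t+c_r\,r .
\]
Letting $t\to0$ and using (\ref{minimum}), we get
$\cW(K)\geq2\pi\ell+c_r\,r$. \qed

\subsection{Proof of Theorems \ref{thm1} and \ref{thm2}}
Let $K$ be the closed convex hull of $\phi(M)$. It is not a segment. By Theorem
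\ref{thm3}, (\ref{rho}) and Theorem \ref{thm4},
\begin{equation}\label{chain}
\cT(M)\geq\cM(K)+\int_K\rho\geq\cW(K)>2\pi\diam(M).
\end{equation}
For a segment $\sigma$ of length $\ell$, the convex sphere $\partial\sigma_t$ has
diameter $\ell+2t$, and its total mean curvature tends to $2\pi\ell$ as $t\to0$.
It can be approximated in $C^1\cap W^{2,2}$ by smooth embedded spheres. This
proves Theorem \ref{thm1}.

For Theorem \ref{thm2}, consider surfaces $M_j$ immersed in $\cB_0$ by $\phi_j$,
with $\cT(M_j)-2\pi\diam(M_j)\to0$. It suffices to show that a subsequence of
$\phi_j(M_j)$ converges to a segment. After extraction, $\phi_j(M_j)$ converges
to a compact connected set $E$, and its closed convex hull $K^j$ converges to a
convex set $K\supset E$ with the same diameter.

For fixed $t$ and large $j$, we have $K^j\subset K_t$, and $K_{t/2}$ lies in the
interior of $(K^j)_t$. By (\ref{parallel}),
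\[
\cW(K^j)\geq\cM((K^j)_t)-Ct+\frac12\int_{K_t}\Scal
\geq\cM(K)-Ct+\frac12\int_{K_t}\Scal .
\]
We let $j\to\infty$ and then $t\to0$. With (\ref{chain}), we get
$\cW(K)\leq2\pi\diam(K)$. By Theorem \ref{thm4}, $K$ is a segment. Its connected
subset $E$ has the same diameter, so $E=K$. \qed

\section{Proof of the technical lemmas}\label{technical}

\subsection*{Proof of Lemma \ref{variation}}
Write the volume element of $N$ as $J(y,z)\,dy\,dz$, and put $v_j=u_j-u$. On any
graph, $\langle\partial_z,\nu\rangle\,dA=J\,dy$. Let $F^\lambda$ be the domain
bounded by the graph of $u+\lambda v_j$. The classical first variation formulas
are
\begin{gather*}
\frac{d}{d\lambda}\cM(F^\lambda)=\int_S\big(2G-\Ric(\nu,\nu)\big)v_jJ\,dy,\\
\frac{d}{d\lambda}|\partial F^\lambda|=\int_SHv_jJ\,dy,\qquad
\frac{d}{d\lambda}\int_{F^\lambda}f=\int_Sfv_jJ\,dy,
\end{gather*}
where the integrands are evaluated on $\partial F^\lambda$. After integration in
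$\lambda$, they extend from smooth graphs to $C^{1,1}$ graphs by approximation in
$C^1\cap W^{2,2}$.

In local coordinates, the second fundamental form of the graph of a function $w$
is an affine function of $D^2w$, whose coefficients are smooth in $(y,w,Dw)$.
Hence the shape operator of $\partial F^\lambda$ is
$(1-\lambda)A+\lambda A_j+o(1)$. This gives $i)$, $ii)$ and $iii)$.

For the same reason, the determinant of the shape operator is a combination of
$\det D^2w$, of the entries of $D^2w$ and of $1$, with coefficients smooth in
$(y,w,Dw)$. The identity
\[
\det D^2w=\partial_1(w_1w_{22})-\partial_2(w_1w_{12})
\]
shows that all these terms converge weakly$^*$ along $w=u+\lambda v_j$. This is
the well-known weak continuity of minors (see \cite{Ba}), and it proves $v)$.

Finally, the area of the graph of $w$ is $\int_Sb(y,w,Dw)\,dy$, where
$b(y,z,\zeta)$ is smooth, and convex in $\zeta$. Denote by $[b_z]$ and
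$[b_\zeta]$ the differences between the values of these derivatives along $u_j$
and along $u$. The first variation of area gives
\[
\int_S\big(H_jJ(y,u_j)-HJ(y,u)\big)v_j\,dy
=\int_S\big([b_\zeta]\cdot Dv_j+[b_z]v_j\big)\,dy .
\]
We have $[b_z]=o(1)$ and $J(y,u_j)=J(y,u)+o(1)$. By convexity,
$[b_\zeta]\cdot Dv_j\geq-O(1)|v_j||Dv_j|=-o(1)|v_j|$. This proves $iv)$. \qed

\subsection*{Proof of Lemma \ref{envelope}}
Here the constants may depend on $t$. We use the inequality
\begin{equation}\label{submod}
\Per(V\cup V')+\Per(V\cap V')\leq\Per(V)+\Per(V').
\end{equation}
The distance to the center of $\cB$ has positive Laplacian. By the divergence
theorem, $\Per(V\cap\cB)<\Per(V)$ for every bounded set $V$ of finite perimeter
with $|V\setminus\cB|>0$. So envelopes lie in $\cB$, and they exist by the direct
method.

Let $D=B(x,t)$ with $x\in\cB_0$. The vector field $\nabla d(x,\cdot)^2/2t$ has
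length at most $1$ in $D$ and is the unit normal on $\partial D$. Its divergence
in $D$ is at most a constant $\Lambda$. Hence
$\Per(D)-\Per(V\cap D)\leq\Lambda|D\setminus V|$, and by (\ref{submod}),
\[
\Per(V\cup D)\leq\Per(V)+\Lambda|D\setminus V| .
\]
We apply this successively to balls centered at a dense sequence of $E$. As
$\{d_E=t\}$ is a null set, lower semicontinuity yields
\begin{equation}\label{addballs}
\Per(V\cup E_t)\leq\Per(V)+\Lambda|E_t\setminus V| .
\end{equation}
Consequently, every envelope $F$ satisfies
\begin{equation}\label{almost}
\Per(F)\leq\Per(V)+\Lambda|F\triangle V|\quad\text{for all bounded }V.
\end{equation}

We now use the regularity theory of almost minimal boundaries (see \cite{Bo},
\cite[Part III]{Ma}, and \cite[\S1]{HI} for the Riemannian setting). \emph{In a
$3$-manifold, a subset of $\cB$ satisfying (\ref{almost}) has, up to a null set,
a boundary of class $C^{1,\alpha}$ for some $\alpha>0$. Any sequence of such
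sets, with the same $\Lambda$, has a subsequence converging to such a set, and
the boundaries converge as graphs in $C^{1,\alpha}$.}

By (\ref{almost}), the weak mean curvature of an envelope satisfies
$|H|\leq\Lambda$. Outward variations are admissible, so $H\geq0$. All variations
supported away from $E_t$ are admissible, so $H=0$ there. Locally, $\partial F$
is thus the graph of a function $u$, which belongs to $W^{2,m}$ for all finite
$m$ and solves a uniformly elliptic equation
\[
a^{kl}(y,u,Du)\,u_{kl}+a^0(y,u,Du)=-H .
\]

We bound $D^2u$ by the usual argument for obstacle problems (see \cite{Ca}). At a
contact point $y_0$, a ball of radius $t$ touches the graph from below. The
difference between $u$ and the function defining this ball is nonnegative,
vanishes at $y_0$, and has bounded image under $a^{kl}\partial_{kl}$. By the
Harnack inequality \cite[Theorems 9.20 and 9.22]{GT}, it is $O(|y-y_0|^2)$. So
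$u-l_0=O(|y-y_0|^2)$, where $l_0$ is the affine function tangent to $u$ at $y_0$.
This bounds $D^2u$ almost everywhere on the contact set.

If $y$ lies at a small distance $r>0$ from the contact set, let $y_0$ be a
nearest contact point. On the disc of radius $r$ about $y$, we have $H=0$ and
$u-l_0=O(r^2)$, so the interior Schauder estimate bounds $D^2u(y)$. Far from the
contact set, the Schauder estimate applies directly. Thus $u\in C^{1,1}$, with a
bound which is uniform along sequences converging in $C^{1,\alpha}$. This proves
$i)$, and the existence of a regularly convergent subsequence in $ii)$.

The limit $F$ in $ii)$ contains $E_t$. If $V\supset E_t$ is bounded, then
(\ref{addballs}) gives
$\Per(F_j)\leq\Per(V)+\Lambda|(E^j)_t\setminus E_t|$, and the last term tends to
$0$. So $F$ is an envelope of $E$.

Let $F$ and $F'$ be envelopes of $E$ and $E'$, with $E\subset E'$. Since
$F\cap F'\supset E_t$, (\ref{submod}) shows that $F\cup F'$ is an envelope of
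$E'$. By $ii)$, each set has an envelope of maximal volume. These two facts imply
$iii)$.

Finally, let $F$ be an envelope of a convex set $K$. The field $\nabla d_K$ is
locally Lipschitz outside $K$, and
\[
|\partial K_t|\geq|\partial F|\geq\int_{\partial F}\langle\nabla d_K,\nu\rangle
=|\partial K_t|+\int_{F\setminus K_t}\operatorname{div}\nabla d_K
\geq|\partial K_t| .
\]
So $\nu=\nabla d_K$ on $\partial F$. Each component of $\partial F$ is then a
level set of $d_K$, with $F$ on its inner side. Hence $F=K_s$ for some $s\geq t$.
The last integral equals $\int_t^s\cM(K_\tau)\,d\tau$, which is positive unless
$s=t$. This proves $iv)$. \qed

\subsection*{Proof of Lemma \ref{rates}}
Let $B(o,r)\subset K$, and let $D$ be the diameter of $\cB_0$. The maps $\exp_x$,
for $x\in\cB_0$, are uniformly Lipschitz on bounded sets. So there is
$a\in(0,1)$ such that, for every $x\in K$, the set $\exp_x^{-1}(K)$ contains the
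Euclidean ball of radius $aD$ about $v_x=\exp_x^{-1}(o)$. Note that
$|v_x|\leq D$.

\medskip
$i)$ The set $\exp_x^{-1}(K)$ is star-shaped about the origin, and $\exp_x^{-1}$
is $1$-Lipschitz. Hence $K$ contains $B(\exp_x(sv_x),saD)$ for $0<s\leq1$. Taking
$s=\delta/(aD)$, we get $d_{K^\delta}(x)\leq\delta/a$.

\medskip
$ii)$ On $\partial K_t$, we have $\pr(z)=\exp_z(-t\nu)$. In a parallel frame,
$d\pr=\mathrm{Id}-tA+O(t^2)$ almost everywhere. This is invertible on $R$, where
$0\leq A\leq\frac1{2t}$. By Rademacher's theorem and the area formula, for almost
every $z\in R$, the surface $\partial K$ has a tangent plane at $x=\pr(z)$. Write
$z=\exp_x(t\xi)$ and fix $\eta>0$. For small $\delta$, the ball of radius
$\delta$ centered at $\exp_x(-(1+\eta)\delta\xi)$ then lies in $K$. So
$f_\delta(z)\leq(1+\eta)\delta$.

\medskip
$iii)$ Choose $k>0$ such that the sectional curvatures are at least $-k$ on
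$\cB$. Let $P$ be the set of points $z$ at which $\partial K_t$ is twice
differentiable, $A>(k+1)t\,\mathrm{Id}$, and $\pr(z)\notin\{p,q\}$.

Where the smaller principal curvature is at most $(k+1)t$, we have
$G\leq(k+1)tH$. This region contributes at most $(k+1)t\,\cM(K_t)\leq Ct$ to the
integral of $G$. The points projecting to $p$ have the form $\exp_p(t\xi)$, where
$\xi$ is a unit vector with $\langle\xi,v\rangle\leq0$ for all
$v\in\exp_p^{-1}(K)$. This forces $\langle\xi,v_p\rangle\leq-aD$, so $\xi$ lies
in a spherical cap of area at most $2\pi(1-a)$. Almost everywhere on this set,
$G$ is the Gauss--Kronecker curvature of $\partial B(p,t)$. Its contribution is
therefore at most $2\pi(1-a)+Ct$. The same holds for $q$, and the integral
estimate follows.

It remains to bound $f_\delta$ from below at a point $z\in P$. Let $x=\pr(z)$.
Take a small smooth surface tangent to $\partial K_t$ at $z$, whose shape
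operator at $z$ is $(k+1)t\,\mathrm{Id}$. It has no focal point on $[x,z]$. So
its signed distance function extends along the normal geodesics to a smooth
function on a convex neighbourhood $U$ of $[x,z]$. Let $h$ be this function plus
$t$. Then
\[
|\nabla h|=1,\qquad h(x)=0,\qquad h(z)=t .
\]
By the Riccati equation, the principal curvatures of $\{h=0\}$ at $x$ are at
least $(k+1)t-kt>0$. So $e^h$ is convex near $x$.

By the definition of $P$, we have $h<t$ on $K_t\setminus\{z\}$ near $z$. For
$y\in K$ near $x$, the point $\exp_y(t\nabla h)$ lies in $K_t$, and the value of
$h$ there is $h(y)+t$. Hence $h<0$ on $K\setminus\{x\}$ near $x$. We choose a
small closed ball $U'\subset U$ centered at $x$, containing neither $p$ nor $q$,
such that this inequality and the convexity of $e^h$ hold on a neighbourhood of
$U'$.

Let $\delta$ be so small that $h<-\delta$ on $K\cap\partial U'$. The set
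\[
L=K\setminus\{y\in U'\ |\ h(y)>-\delta\}
\]
is compact. It is also convex. Indeed, a segment with endpoints in $L$ lies in
$K$. If it meets $U'$, it does so along a subsegment whose endpoints satisfy
$h\leq-\delta$, and the convexity of $e^h$ extends this inequality to the whole
subsegment.

The set $L$ contains $p$ and $q$. It also contains every $y$ such that
$B(y,\delta)\subset K$, because for such a point of $U'$ we have
$h(y)+\delta=h(\exp_y(\delta\nabla h))\leq0$. Therefore $K^\delta\subset L$.

If $y\in L\cap U'$, then $d(z,y)\geq h(z)-h(y)\geq t+\delta$. On
$K\setminus U'$, the distance to $z$ is bounded below by a number greater than
$t$ and independent of $\delta$. So $f_\delta(z)\geq\delta$ for all small
$\delta$. \qed

\end{document}
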